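\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{\sc Theorem}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{corollary}[theorem]{\sc Corollary}
\newtheorem{definition}[theorem]{\sc Definition}
\newenvironment{proof}[1][Proof]{\par\noindent{\sc #1.} }{\hfill$\Box$\par\medskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\rest}{\mathord{\upharpoonright}}

\begin{document}

\title{Uniformization makes every Shelah group\\ of cardinality $\aleph_1$ a Whitehead group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove in ZFC that every ladder system on $\omega_1$ has the uniformization
property if and only if every Shelah group of cardinality $\aleph_1$ is a
Whitehead group, if and only if the $\aleph_1$-coseparable groups of that
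cardinality are exactly the Shelah groups. This answers a question of Po\'or
and Shelah and completes the solution of Problem B3 in \cite{EM}. We deduce a
combinatorial equivalent of the description of the Whitehead groups of
cardinality $\aleph_1$ which Shelah obtained from Martin's Axiom.
\end{abstract}

\section{INTRODUCTION}

All groups are abelian. As in \cite{ES97}, we call $A$ a $W$-group (Whitehead
group) when $\Ext(A,\Z)=0$, and a $W_\omega$-group ($\aleph_1$-coseparable
group) when $\Ext(A,\Z^{(\omega)})=0$. Shelah \cite{Sh74} showed that the
$W$-groups of cardinality $\aleph_1$ are all free if $V=L$, but not if
MA + $\neg$CH holds. Under the latter hypothesis he determined them completely
\cite{Sh79}: they coincide with the $W_\omega$-groups of that cardinality, and
with what are now called the Shelah groups. He also found that the
\emph{existence} of a non-free $W$-group of cardinality $\aleph_1$ is a
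combinatorial matter. It is equivalent to the existence of a ladder system on
a stationary set with the uniformization property (\cite{Sh80}; see also
\cite[\S6]{ES94}).

This leaves open whether uniformization accounts for all the $W$-groups
which Martin's Axiom produces:

\begin{quote}
(0.1) If every ladder system has the uniformization property, must every
Shelah group of cardinality $\aleph_1$ be a $W$-group?
\end{quote}

\noindent Problem B3 of \cite{EM} raises this question both for the Shelah
groups and for the smaller class of strongly $\aleph_1$-free groups, and it
allows as hypotheses all the uniformization properties which follow from
MA + $\neg$CH. The converse implication is due to Eklof, Mekler and Shelah
\cite{EMS}. Some thirty years later Po\'or and Shelah \cite{PS} settled the
strongly $\aleph_1$-free case, and they posed (0.1) as an open problem
\cite[\S1]{PS}. The larger class cannot be avoided in a description of the
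$W$-groups: by \cite{EMS}, there is no model of ZFC in which the $W$-groups of
cardinality $\aleph_1$ are just the strongly $\aleph_1$-free ones. We prove
that the answer to (0.1) is yes. The proof does not use \cite{PS}, so it also
gives a short new proof for strongly $\aleph_1$-free groups.

Here are the notions involved. A group is \emph{$\aleph_1$-free} if its
countable subgroups are free. An $\aleph_1$-free group $A$ is \emph{strongly
$\aleph_1$-free} if each countable subgroup $B$ lies in a countable subgroup
$B'$ with $A/B'$ $\aleph_1$-free. It is a \emph{Shelah group} if each countable
subgroup $B$ lies in a countable subgroup $B'$ with the weaker property that
$F/B$ is free for all countable subgroups $F$ satisfying $F\cap B'=B$.

Let $\Lambda$ be the set of non-zero countable limit ordinals. A \emph{ladder}
on $\delta\in\Lambda$ is a strictly increasing cofinal map
$\eta_\delta:\omega\to\delta$, and from now on a \emph{ladder system} consists
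of one ladder on each $\delta\in\Lambda$. An indexed family of maps
$\eta_i:\omega\to X$ has \emph{$\lambda$-uniformization} if for all colourings
$c_i:\omega\to\lambda$ there is $f:X\to\lambda$ such that, for each $i$,
\[
f(\eta_i(n))=c_i(n)\quad\mbox{for all but finitely many }n.
\]
We write (U) for the statement that every ladder system has
2-uniformization. It follows from MA + $\neg$CH and contradicts CH \cite{DS}.

Let us explain where the difficulty in (0.1) lies. The relation between a
group and its ladders is delicate even for strongly $\aleph_1$-free groups. In
the model of \cite{ES97} one such group is a $W_\omega$-group while a quotient
of it, built on the same ladders, is not. Still, in a strongly $\aleph_1$-free
group there are arbitrarily large countable subgroups from which any partial
splitting of an extension can be continued for countably many more steps. A
Shelah group need not have such subgroups. If we cut it into $\omega_1$
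countable blocks, then each block may impose infinitely many congruences on the
earlier blocks, and these depend on infinitely many congruences imposed on it
by the next block. The colouring to be uniformized thus depends on the
function which is to uniformize it. We get around this by letting the points
of each ladder make guesses about the block above them. The guesses need only
converge, and the algebra is arranged so that finitely many wrong guesses about
each generator do no harm, as in a finite injury argument. The device of
letting a point of a ladder recognize when the last error on that ladder
occurred is taken from \cite[\S1]{EMS}. In that paper, as in \cite{DS}, a
uniformization or coding argument is also repeated $\omega$ times.

Once (0.1) is answered, it is natural to ask about the rest of Shelah's
theorem:

\begin{quote}
(0.2) When are the $W$-groups of cardinality $\aleph_1$ exactly the Shelah
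groups of that cardinality?
\end{quote}

\noindent Call a family $\langle\eta_i:i<\omega_1\rangle$ of maps from $\omega$
into a \emph{countable} set a \emph{strong $Q$-sequence} if it has
2-uniformization (cf.\ \cite{St}). In Section 3 we show that the answer to
(0.2) is: precisely when (U) holds and there is no strong $Q$-sequence. In
Section 4 we show that the second condition does not follow from the first.
These two sections adapt known methods of Shelah. The main new argument is in
Section 2.

\section{THE PROOF}

The following theorem of ZFC answers (0.1).

\begin{theorem}\label{main}
The following are equivalent:
\begin{itemize}
\item[(a)] every ladder system has 2-uniformization;
\item[(b)] every strongly $\aleph_1$-free group of cardinality $\aleph_1$ is a
$W$-group;
\item[(c)] every Shelah group of cardinality $\aleph_1$ is a $W$-group;
\item[(d)] a group of cardinality $\aleph_1$ is a $W_\omega$-group if and only
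if it is a Shelah group.
\end{itemize}
\end{theorem}

Plainly (d) implies (c) and (c) implies (b). We quote two facts from
\cite[Theorem 2]{EMS}: (b) implies (a), and (a) implies that every ladder
system has $\omega$-uniformization. Every $W_\omega$-group is a Shelah group,
as we check in Proposition \ref{decode}, whose proof is independent of this
section. So Theorem \ref{main} reduces to the next statement.

\begin{theorem}\label{local}
For every Shelah group $A$ of cardinality $\aleph_1$ there is a ladder system
$\eta$ such that, if $\eta$ has $\omega$-uniformization, then $A$ is a
$W_\omega$-group.
\end{theorem}

We deal with the combinatorics first.

\begin{definition}
Let $\Sigma_n$ be the finite set of sequences of length $\le n$ whose entries
are natural numbers $<n$. Let $\Pi_n=\Sigma_0\times\dots\times\Sigma_n$. A
\emph{strategy} is a function $\sigma:\bigcup_n\Pi_n\to\omega$. A sequence
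$\langle s_n:n<\omega\rangle\in\prod_n\Sigma_n$ \emph{converges} to
$v:\omega\to\omega$ if for each $k$, all but finitely many $s_n$ extend
$v\rest k$.
\end{definition}

\begin{lemma}\label{guess}
Let $\eta$ be a ladder system with $\omega$-uniformization, and let
$\sigma_\delta$ be a strategy for each $\delta\in\Lambda$. Then there are
$f:\omega_1\to\omega$ and $s^\delta_n\in\Sigma_n$ such that for all
$\delta\in\Lambda$:
\begin{itemize}
\item[(i)] $\langle s^\delta_n:n<\omega\rangle$ converges to
$\langle f(\delta+j):j<\omega\rangle$;
\item[(ii)] $f(\eta_\delta(n))=\sigma_\delta(s^\delta_0,\dots,s^\delta_n)$
whenever $s^\delta_n$ is non-empty.
\end{itemize}
\end{lemma}

\begin{proof}
By uniformization there is $d:\omega_1\to\omega$ such that, for each $\delta$,
$d(\eta_\delta(n))=n$ for all large $n$. Put
\[
t_{\delta,n}=\big\langle(\eta_\delta(i),\ \sigma_\delta\rest\Pi_i,\
d(\delta+i)):i\le n\big\rangle .
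\]
For each $\xi$, the set $\{t_{\delta,n}:\eta_\delta(n)=\xi\}$ is countable.
Numbering each of these sets and uniformizing again, we get a function $t$ on
$\omega_1$ such that, for each $\delta$, $t(\eta_\delta(n))=t_{\delta,n}$ for
all large $n$. Say that $n$ is \emph{correct} for $\delta$ if
$d(\eta_\delta(n))=n$ and $t(\eta_\delta(n))=t_{\delta,n}$. Let $m_\delta$ be
least such that every $n\ge m_\delta$ is correct for $\delta$. Then:

\begin{quote}
($\dag$) If $\eta_\delta(n)=\eta_\gamma(n)$ and $n\ge m_\delta,m_\gamma$, then
$t_{\delta,n}=t_{\gamma,n}$ and $m_\delta=m_\gamma$.
\end{quote}

\noindent The first equality holds because $n$ is correct for both ordinals.
It implies that a number $i\le n$ is correct for $\delta$ if and only if it is
correct for $\gamma$, and this gives the second equality.

By recursion on $n$ we now define, in this order, all the $s^\delta_n$, the
restriction of $f$ to $d^{-1}(n)$, and functions $g_{n,j}:\omega_1\to\omega$
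for $j<\omega$.

If $n<m_\delta$, let $s^\delta_n$ be empty. Otherwise let it be the longest
$s\in\Sigma_n$ such that for all $j$ in the domain of $s$,
\[
d(\delta+j)<n\quad\mbox{and}\quad s(j)=g_{d(\delta+j),j}(\eta_\delta(n)).
\]

Next suppose $d(\xi)=n$. If $\xi=\eta_\delta(n)$ for some $\delta$ with
$m_\delta\le n$, put $f(\xi)=\sigma_\delta(s^\delta_0,\dots,s^\delta_n)$.
Otherwise put $f(\xi)=0$. The first value is determined by $t_{\delta,n}$,
$m_\delta$ and the functions $g_{r,j}$ for $r<n$. So by ($\dag$) it does not
depend on the choice of $\delta$.

Finally, let $g_{n,j}$ uniformize the colouring in which $\eta_\delta$ gets the
constant colour $f(\delta+j)$ if $d(\delta+j)=n$, and the constant colour $0$
otherwise.

Clause (ii) holds by construction. For (i), fix $\delta$ and $k$. If $n$ is
large enough, then $n\ge m_\delta,k$, and for all $j<k$ we have
$d(\delta+j)<n$ and
\[
g_{d(\delta+j),j}(\eta_\delta(n))=f(\delta+j)<n.
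\]
For such $n$, $s^\delta_n$ extends $\langle f(\delta+j):j<k\rangle$.
\end{proof}

For the rest of the section, $A$ is a Shelah group of cardinality $\aleph_1$.
Given an independent sequence $\langle a_\xi:\xi<\omega_1\rangle$ in $A$ and
$X\subseteq\omega_1$, let $A_X$ be the pure closure of
$\langle a_\xi:\xi\in X\rangle$. An ordinal is the set of its predecessors, so
this defines $A_\xi$ in particular. When $\delta\in\Lambda$ is understood, we
write
\[
I(\xi,k)=\xi\cup\{\delta+j:j<k\}\qquad(\xi\le\delta,\ k<\omega).
\]

\begin{lemma}\label{basis}
There is a maximal independent sequence $\langle a_\xi:\xi<\omega_1\rangle$ in
$A$ such that $A_{I(\xi,k)}/A_\xi$ is finitely generated whenever
$\xi<\delta\in\Lambda$ and $k<\omega$.
\end{lemma}

\begin{proof}
Enumerate $A$ in type $\omega_1$, and for each countable subgroup $B$ fix $B'$
as in the definition of a Shelah group. Suppose $\delta\in\Lambda\cup\{0\}$ and
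the $a_\xi$ for $\xi<\delta$ have been chosen. Closing off in $\omega$ steps,
find a countable pure subgroup $M\supseteq A_\delta$ such that $M/A_\delta$ has
infinite rank, $M$ contains the first element of $A\setminus A_\delta$, and
$B'\subseteq M$ whenever $B$ is the pure subgroup generated by $A_\delta$ and
finitely many elements of $M$. Let $\langle a_{\delta+j}:j<\omega\rangle$
enumerate a maximal subset of $M$ which is independent modulo $A_\delta$.

The resulting sequence is maximal, and $(A_\xi)'\subseteq A_{\xi+\omega}$ for
every $\xi$. If $\xi<\delta\in\Lambda$, then $(A_\xi)'\subseteq A_\delta$ and
$A_{I(\xi,k)}\cap A_\delta=A_\xi$. Hence $A_{I(\xi,k)}/A_\xi$ is free, and its
rank is $k$.
\end{proof}

Fix such a sequence. We can now define the ladder system. For
$\xi<\delta\in\Lambda$ and $k<\omega$, let $T_{\delta,k}(\xi)$ be the image of
$A_{I(\xi,k)}$ in $A/A_\delta$. It is isomorphic to $A_{I(\xi,k)}/A_\xi$. As
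$\xi$ varies, these images form a continuous increasing chain of finitely
generated groups. Call $\xi$ a \emph{$(\delta,k)$-jump} if
$T_{\delta,k}(\xi+1)\ne T_{\delta,k}(\xi)$. By the ascending chain condition,
only finitely many $(\delta,k)$-jumps lie below any given $\xi<\delta$. Choose
$\beta_0<\beta_1<\cdots$ cofinal in $\delta$. The set
\[
\{\beta_k:k<\omega\}\cup\bigcup_{k<\omega}
\{\xi\ge\beta_k:\xi\mbox{ is a $(\delta,k)$-jump}\}
\]
has order type $\omega$, and we let $\eta_\delta$ enumerate it. Thus for each
$k$, all but finitely many $(\delta,k)$-jumps are in the range of
$\eta_\delta$.

Assume that $\eta$ has $\omega$-uniformization. Let $C=\Z^{(\omega)}$, and let
$E$ be a group containing $C$ with $E/C=A$. We must find a projection of $E$
onto $C$. Since $E$ is torsion-free, we may work in the vector space
$\Q\otimes E$. Choose $z_\xi\in E$ representing $a_\xi$, and put
\[
D=\Q C,\qquad V_X=D\oplus\bigoplus_{\xi\in X}\Q z_\xi,\qquad E_X=E\cap V_X.
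\]
Then $E_X/C=A_X$. By continuity of the chains above, if
$\xi\le\zeta<\delta$ and there is no $(\delta,k)$-jump in $[\xi,\zeta)$, then
\begin{equation}\label{nojump}
E_{I(\zeta,k)}=E_\zeta+E_{I(\xi,k)}.
\end{equation}

An \emph{assignment on $X$} is a linear map $g:V_X\to D$ which is the identity
on $D$. It is \emph{integral on $Y$}, where $Y\subseteq X$, if
$g(E_Y)\subseteq C$. It is \emph{integral} if it is integral on $X$. We are
looking for an integral assignment on $\omega_1$.

Fix a function $\rho:D\to C$, not a homomorphism, which is the identity on
$C$. A \emph{term over $X$} is a formal expression built from variables
$x_\xi$ ($\xi\in X$) and constants in $D$ by means of addition, multiplication
by rationals, and $\rho$. We write $\tau(g)$ for the value of the term $\tau$
when each $x_\xi$ is given the value $g(z_\xi)$. For each fixed $w\in V_X$, the
function $g\mapsto g(w)$ is given by a term over $X$.

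\begin{definition}
A \emph{request at $\xi$} is a triple $R=(b,N,\tau)$, where $b\in E_{\xi+1}$,
$N$ is a positive integer, $\tau$ is a term over $\xi$, and no prime factor of
$N$ divides $b+E_\xi$ in $E_{\xi+1}/E_\xi$. The request is \emph{over $X$} if
$b\in V_X$ and $\tau$ is over $X$. In that case an assignment $g$ on $X$
\emph{obeys} $R$ if
\[
g(b)-\rho(\tau(g))\in NC.
\]
\end{definition}

The set of requests at $\xi$ is countable, and it contains $(0,1,0)$. List it
as $\{R_\xi(v):v<\omega\}$. The next lemma says that any request can be
obeyed, whatever integral values were chosen earlier. The one after it says
that a single request suffices to get past a jump.

\begin{lemma}\label{obey}
Suppose that $X\subseteq\xi$, that $E_{X\cup\{\xi\}}/E_X$ is finitely
generated, and that $R$ is a request at $\xi$ which is over $X\cup\{\xi\}$. Then
there is a term $\theta$ over $X$ such that for every integral assignment $g$
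on $X$, the extension of $g$ by $z_\xi\mapsto\theta(g)$ is integral and obeys
$R$.
\end{lemma}

\begin{proof}
Let $R=(b,N,\tau)$. The group $E_{X\cup\{\xi\}}/E_X$ is torsion-free of rank
one, so it is infinite cyclic, generated by $e+E_X$, say. Write $b=me+u$ with
$m\in\Z$ and $u\in E_X$. By the definition of a request, $m$ is prime to $N$.
Choose $m'$ with $mm'\equiv1\pmod N$, and extend $g$ by setting
\[
g(e)=m'\big(\rho(\tau(g))-g(u)\big).
\]
This value lies in $C$, so the extension is integral. Moreover
\[
g(b)-\rho(\tau(g))=(mm'-1)\big(\rho(\tau(g))-g(u)\big)\in NC.
\]
Since $z_\xi\in\Q e+V_X$, the resulting value $g(z_\xi)$ is given by a term over
$X$ which does not depend on $g$.
\end{proof}

Suppose $\xi\le\zeta\le\delta\in\Lambda$, $h$ is an assignment on $\zeta$, and
$\Theta=\langle\theta_j:j<k\rangle$ is a list of terms over $\xi$. We write
$h^\Theta$ for the assignment on $I(\zeta,k)$ which extends $h$ and sends
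$z_{\delta+j}$ to $\theta_j(h)$.

\begin{lemma}\label{cross}
Let $\xi<\delta\in\Lambda$, and let $\Theta$ be a list of $k$ terms over $\xi$.
There is a request $R$ at $\xi$ with the following property. If $h$ is an
integral assignment on $\xi+1$ which obeys $R$, and $h^\Theta$ is integral on
$I(\xi,k)$, then $h^\Theta$ is integral on $I(\xi+1,k)$.
\end{lemma}

\begin{proof}
Let $G=E_{I(\xi+1,k)}$, $H=E_{\xi+1}$ and $K=E_{I(\xi,k)}$. Let
$\lambda:G\to\Q$ give the coefficient of $z_\xi$. Its kernel is $K$, so
\[
G/(H+K)\cong\lambda(G)/\lambda(H).
\]
This group is finitely generated by Lemma \ref{basis}, and it is torsion
because $1\in\lambda(H)$. Being a subquotient of $\Q$, it is cyclic of some
finite order $N$. Let $a\in G$ represent a generator, and write $Na=b+b'$ with
$b\in H$ and $b'\in K$.

If a prime factor $p$ of $N$ divided $b+E_\xi$ in $H/E_\xi$, then
$N\lambda(a)=\lambda(b)$ would lie in $p\lambda(H)$. Then
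$(N/p)\lambda(a)\in\lambda(H)$, contrary to the choice of $a$ and $N$. Since
$b'\in K$, there is a term $\tau$ over $\xi$ with $\tau(h)=-h^\Theta(b')$ for
all $h$. So $R=(b,N,\tau)$ is a request at $\xi$.

Let $h$ be as in the statement. Then $\tau(h)\in C$, so
$\rho(\tau(h))=\tau(h)$, and
\[
Nh^\Theta(a)=h(b)-\rho(\tau(h))\in NC.
\]
Hence $h^\Theta(a)\in C$. This suffices, because $G=H+K+\Z a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
We first define a strategy $\sigma_\delta$ for each $\delta\in\Lambda$. Fix
$\delta$ and write $\xi_n=\eta_\delta(n)$. The number $s_n(j)$ is to be thought
of as a guess, made at $\xi_n$, that the request at $\delta+j$ will be
$R_{\delta+j}(s_n(j))$.

By recursion on $n$ we attach to each $(s_0,\dots,s_n)\in\Pi_n$ numbers
$\ell_n\le k_n$ and a list $\Theta_n$ of $k_n$ terms over $\xi_n$. Here
$k_{n-1}$ and $\Theta_{n-1}$ will denote the objects attached to
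$(s_0,\dots,s_{n-1})$. Let $k_n$ be the largest $k$, not exceeding the length
of $s_n$, such that:
\begin{itemize}
\item[($\alpha$)] for each $j<k$, the request $R_{\delta+j}(s_n(j))$ is over
$I(\xi_n,j+1)$;
\item[($\beta$)] every $(\delta,k)$-jump which is $\ge\xi_n$ is in the range of
$\eta_\delta$.
\end{itemize}
(Both hold for $k=0$.) Let $\ell_0=0$. For $n>0$, let $\ell_n$ be the length of
the longest common initial segment of $s_{n-1}\rest k_{n-1}$ and
$s_n\rest k_n$.

The first $\ell_n$ terms of $\Theta_n$ are copied from $\Theta_{n-1}$. For
$j=\ell_n,\dots,k_n-1$ in turn, apply Lemma \ref{obey} to the request
$R_{\delta+j}(s_n(j))$ and the set $X=I(\xi_n,j)$. Its hypotheses hold by
($\alpha$) and Lemma \ref{basis}. In the term so obtained, replace
$x_\delta,\dots,x_{\delta+j-1}$ by the first $j$ terms of $\Theta_n$. The result
is the next term of $\Theta_n$. Finally, apply Lemma \ref{cross} to $\xi_n$ and
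$\Theta_n$, and let $\sigma_\delta(s_0,\dots,s_n)$ be a number $v$ such that
$R_{\xi_n}(v)$ is the request it provides.

Now take $f$ and the $s^\delta_n$ from Lemma \ref{guess}. We construct an
increasing chain of integral assignments $h_\delta$ on $\delta$, for
$\delta\in\Lambda$, such that $h_\delta$ obeys $R_\xi(f(\xi))$ for all
$\xi<\delta$. Since $A$ is $\aleph_1$-free, $E_{j+1}/E_j$ is finitely generated
for $j<\omega$, so we get $h_\omega$ by repeated use of Lemma \ref{obey}. At
limit points of $\Lambda$ we take unions. It remains to extend $h=h_\delta$ to
$\delta+\omega$.

Write $s_n$ for $s^\delta_n$, let $k_n$, $\ell_n$, $\Theta_n$ be attached to
$(s_0,\dots,s_n)$ as above, and let $g_n=h^{\Theta_n}$. We claim that for every
$n$:

\begin{quote}
($\dag\dag$) $g_n$ is integral on $I(\xi_{n+1},k_n)$ and obeys
$R_{\delta+j}(s_n(j))$ for all $j<k_n$.
\end{quote}

\noindent We argue by induction. First, $g_n$ is integral on $I(\xi_n,\ell_n)$
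and obeys the stated requests for $j<\ell_n$. For $n=0$ this holds because $h$
is integral. For $n>0$ it follows from the inductive hypothesis, since $g_n$
and $g_{n-1}$ agree on $V_{\delta+\ell_n}$. By the choice of the remaining
terms of $\Theta_n$, $g_n$ is then integral on $I(\xi_n,k_n)$ and obeys the
stated requests for all $j<k_n$.

If $k_n=0$, then $g_n=h$ and ($\dag\dag$) holds. Otherwise $s_n$ is non-empty.
By Lemma \ref{guess}(ii), $R_{\xi_n}(f(\xi_n))$ is then the request provided by
Lemma \ref{cross} for $\Theta_n$. Since $h$ obeys it, $g_n$ is integral on
$I(\xi_n+1,k_n)$. By ($\beta$) there is no $(\delta,k_n)$-jump in
$[\xi_n+1,\xi_{n+1})$, so (\ref{nojump}) shows that $g_n$ is integral on
$I(\xi_{n+1},k_n)$. This proves ($\dag\dag$).

Fix $k$. By Lemma \ref{guess}(i), $s_n$ extends
$\langle f(\delta+j):j<k\rangle$ for all large $n$. Each request mentions only
finitely many ordinals, so ($\alpha$) holds for $k$ when $n$ is large. So does
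($\beta$), by the choice of $\eta_\delta$. Therefore $k_n\ge k$ for all large
$n$, and hence also $\ell_n\ge k$ for all large $n$. It follows that the first
$k$ terms of $\Theta_n$ are eventually constant.

There is thus an assignment $h_{\delta+\omega}$ on $\delta+\omega$ which, for
each $k$, agrees on $V_{\delta+k}$ with $g_n$ for all large $n$. By
($\dag\dag$) it obeys every $R_{\delta+j}(f(\delta+j))$. Each element of
$E_{\delta+\omega}$ belongs to $E_{I(\xi_n,k)}$ for some $k$ and all large $n$,
so ($\dag\dag$) also shows that $h_{\delta+\omega}$ is integral. This completes
the construction. The union of the $h_\delta$ restricts to a projection of $E$
onto $C$.
\end{proof}

\section{GROUPS WHICH ARE NOT SHELAH GROUPS}

We turn to (0.2).

\begin{theorem}\label{exact}
The $W$-groups of cardinality $\aleph_1$ are exactly the Shelah groups of that
cardinality if and only if (U) holds and there is no strong $Q$-sequence.
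\end{theorem}

We need a convenient form of the failure of the Shelah property.

\begin{lemma}\label{witness}
An $\aleph_1$-free group $A$ is not a Shelah group if and only if it has a
countable subgroup $B$ and subgroups $F_i\supseteq B$ ($i<\omega_1$) such that
each $F_i/B$ is torsion-free of finite rank but not free, and the sum of the
$F_i/B$ is direct.
\end{lemma}

\begin{proof}
If there are such subgroups, then any countable $B'\supseteq B$ satisfies
$F_i\cap B'=B$ for some $i$, so $A$ is not a Shelah group. Conversely, suppose
the definition fails for the countable subgroup $B_0$, and let $B$ be its pure
closure. Given $F_j$ for $j<i$, put $B'=B+\sum_{j<i}F_j$. There is a countable
$F$ with $F\cap B'=B_0$ and $F/B_0$ not free. Then $(F+B)\cap B'=B$, and
$(F+B)/B\cong F/B_0$ is countable, torsion-free and not free. By Pontryagin's
Criterion it has a non-free subgroup $F_i/B$ of finite rank.
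\end{proof}

The next proof follows the method by which uniformization is extracted from a
non-free $W$-group in \cite{Sh80} and \cite[\S6]{ES94}. Recall that every
$W$-group is $\aleph_1$-free.

\begin{proposition}\label{decode}
Suppose $A$ is a $W$-group which is not a Shelah group. Then $A$ is not a
$W_\omega$-group, and there is a strong $Q$-sequence.
\end{proposition}

\begin{proof}
Take $B$ and the $F_i$ from Lemma \ref{witness}. The classes of $W$-groups and
$W_\omega$-groups are closed under subgroups, so we may assume $A=\sum_iF_i$.
Let $Y_i$ be generated by a maximal subset of $F_i$ independent modulo $B$.
Each $a\in F_i$ is uniquely of the form $\beta_i(a)+y_i(a)$ with
$\beta_i(a)\in\Q B$ and $y_i(a)\in\Q Y_i$. The group $T_i=F_i/(B\oplus Y_i)$ is a
countably infinite torsion group, and we write $\bar a$ for the image of $a$ in
it. Express $T_i$ as the union of a chain of finite subgroups $T_{i,n}$ with
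$T_{i,0}=0$ and
\begin{equation}\label{index}
[T_{i,n+1}:T_{i,n}]>2|T_{i,n}|(n+1)^2.
\end{equation}

Suppose $C$ is free, $\Ext(A,C)=0$, and we are given homomorphisms
$\gamma_i:T_i\to\Q C/C$. Together they induce a homomorphism from
$A/B=\bigoplus_iF_i/B$, and hence from $A$, to $\Q C/C$. It lifts to a
homomorphism $h:A\to\Q C$, which we extend linearly to $\Q A$. Then
$h(Y_i)\subseteq C$ and
\begin{equation}\label{lift}
h(\beta_i(a))+C=\gamma_i(\bar a)-\big(h(y_i(a))+C\big)\qquad(a\in F_i).
\end{equation}
By a character we mean a homomorphism into $\Q/\Z$.

Suppose first that $A$ is a $W_\omega$-group, and let $C$ have basis
$\{e_{n,k}:n,k<\omega\}$. Choose $a_{i,n}\in F_i$ and a character $\chi_{i,n}$
of $T_i$ which vanishes on $T_{i,n}$ but not on $\bar a_{i,n}$. Put
$\zeta_i(n)=(n,\beta_i(a_{i,n}))$, an element of the countable set
$\omega\times\Q B$. Given colourings $c_i:\omega\to\omega$, let
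$\gamma_i=\sum_n\chi_{i,n}e_{n,c_i(n)}$; this sum is finite at each element of
$T_i$. Take $h$ as above. Only finitely many $e_{n,k}$ occur in $h(\Q Y_i)$. So
by (\ref{lift}), for large $n$, $c_i(n)$ is the only $k$ such that the
coefficient of $e_{n,k}$ in $h(\beta_i(a_{i,n}))$ is not an integer. Hence
$\langle\zeta_i:i<\omega_1\rangle$ has $\omega$-uniformization. In particular
there is one function which, for each $i$, sends $\zeta_i(n)$ to $\zeta_i(n+1)$
for all large $n$. Each $\zeta_i$ is then determined by a finite initial
segment, so two of them are equal. Giving these two different constant colours
yields a contradiction.

For the second assertion take $C=\Z$. Each homomorphism $\phi:Y_i\to\Z$,
extended linearly, induces a character $\bar a\mapsto-\phi(y_i(a))+\Z$ of $T_i$.
List these characters as $\psi_{i,l}$ ($l<\omega$). Fix $i$ and $n$. For each
character $\chi$ of $T_{i,n}$ and each $\varepsilon<2$, choose an extension
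$\chi^\varepsilon$ of $\chi$ to $T_{i,n+1}$ in such a way that the $2|T_{i,n}|$
sets
\[
\{\chi^\varepsilon+\psi_{i,l}\rest T_{i,n+1}:l\le n\}
\]
are pairwise disjoint. By (\ref{index}) the choices can be made one at a time:
$\chi$ has $[T_{i,n+1}:T_{i,n}]$ extensions, and each earlier choice excludes
at most $(n+1)^2$ of them. Let $\Delta_{i,n}$ be the function on the union of
these sets which takes the value $\varepsilon$ on the set displayed.

Choose representatives $a_1,\dots,a_r\in F_i$ of the elements of $T_{i,n+1}$.
Identifying a character of $T_{i,n+1}$ with its list of values, we regard
$\Delta_{i,n}$ as a finite partial function on $(\Q/\Z)^r$. Put
\[
\eta_i(n)=(\beta_i(a_1),\dots,\beta_i(a_r),\Delta_{i,n}).
\]
All the $\eta_i(n)$ lie in one countable set. Given $c_i:\omega\to2$, let
$\gamma_i$ be the union of the characters $\chi_n$ of $T_{i,n}$ defined by
$\chi_0=0$ and $\chi_{n+1}=(\chi_n)^{c_i(n)}$. Take $h$ as above, and put
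\[
f(b_1,\dots,b_r,\Delta)=\Delta(h(b_1)+\Z,\dots,h(b_r)+\Z)
\]
when this is defined, and $0$ otherwise. If $\psi_{i,l}$ is the character
induced by $h\rest Y_i$, then (\ref{lift}) gives $f(\eta_i(n))=c_i(n)$ for all
$n\ge l$. So the $\eta_i$ form a strong $Q$-sequence.
\end{proof}

The proof of Theorem \ref{main} is now complete.

\medskip

\begin{proof}[Proof of Theorem \ref{exact}]
In view of Theorem \ref{main} and Proposition \ref{decode}, it remains to
obtain from a strong $Q$-sequence $\eta_i:\omega\to\omega$ ($i<\omega_1$) a
$W$-group of cardinality $\aleph_1$ which is not a Shelah group. The standard
construction does this. Let $F$ be free on generators $x_m$ and $z_{i,n}$
($m,n<\omega$, $i<\omega_1$), let $K$ be generated by the elements
\[
w_{i,n}=2z_{i,n+1}-z_{i,n}-x_{\eta_i(n)},
\]
and let $A=F/K$. Given $\psi:K\to\Z$, put $u_{i,0}=0$, and choose recursively
$c_i(n)\in\{0,1\}$ and $u_{i,n+1}\in\Z$ with
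$2u_{i,n+1}=u_{i,n}+c_i(n)+\psi(w_{i,n})$. Let $f$ uniformize the $c_i$, say
$f(\eta_i(n))=c_i(n)$ for $n\ge n_i$. Set $h(x_m)=f(m)$, and
$h(z_{i,n})=u_{i,n}$ for $n\ge n_i$. Define $h(z_{i,n})$ for $n<n_i$ by
downward recursion so that $h(w_{i,n})=\psi(w_{i,n})$. Then $h:F\to\Z$ extends
$\psi$, so $A$ is a $W$-group. The quotient of $A$ by the subgroup generated by
the $x_m$ is $\Z[1/2]^{(\omega_1)}$, so by Lemma \ref{witness}, $A$ is not a
Shelah group.
\end{proof}

Theorem \ref{main} can also be read as saying that (U) is exactly the forcing
axiom for $W_\omega$-groups of cardinality $\aleph_1$.

\begin{corollary}
(U) holds if and only if every group of cardinality $\aleph_1$ which is a
$W_\omega$-group in some $\omega_1$-preserving generic extension is already a
$W_\omega$-group.
\end{corollary}

\begin{proof}
Assume (U), and let $A$ be a group of cardinality $\aleph_1$ which is not a
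$W_\omega$-group. By Theorem \ref{main} it is not a Shelah group. So it has
torsion, or a subgroup of finite rank which is not finitely generated, or
subgroups as in Lemma \ref{witness}. This remains true in any extension
preserving $\omega_1$, and by Proposition \ref{decode}, $A$ is not a
$W_\omega$-group there. Conversely, a strongly $\aleph_1$-free group of
cardinality $\aleph_1$ remains so in a c.c.c.\ extension satisfying
MA + $\neg$CH, where it is a $W_\omega$-group. So the stated condition implies
clause (b) of Theorem \ref{main}.
\end{proof}

\section{A MODEL}

Neither of the two conditions in Theorem \ref{exact} implies the other. Under
CH, (U) fails. There is also no strong $Q$-sequence, since the constant
colourings of one would give $2^{\aleph_1}\le2^{\aleph_0}$. For the other
direction we have:

\begin{theorem}
It is consistent with ZFC that (U) holds and there is a strong $Q$-sequence.
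In such a model the $W_\omega$-groups of cardinality $\aleph_1$ are exactly the
Shelah groups of that cardinality, but there are further $W$-groups of
cardinality $\aleph_1$.
\end{theorem}

The counting argument below goes back to Shelah's proof that strong
$Q$-sequences can exist \cite[Chapter II]{Sh98}. Stepr\={a}ns \cite{St} combined
their existence with a fragment of Martin's Axiom.

\medskip

\begin{proof}
Add Cohen reals $r_\alpha\in\omega^\omega$ ($\alpha<\omega_1$) to a model of
GCH. A finite family of $k$-tuples
$\bar\alpha^\xi=\langle\alpha^\xi_l:l<k\rangle$, $\xi\in J$, is a \emph{fan at
$n$} if for each $l<k$ the reals $r_{\alpha^\xi_l}$ ($\xi\in J$) agree below $n$
and take pairwise different values at $n$. Call a poset $P$ \emph{good} if it
satisfies the following.

\begin{quote}
Let $k,q\ge1$. For $\xi<\omega_1$ let $p_\xi\in P$, and let $\bar\alpha^\xi$ be
pairwise disjoint $k$-tuples of distinct countable ordinals. Then there are
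$n\ge q$ and a finite $J$ with $|J|\ge q^n$ such that
$\langle\bar\alpha^\xi:\xi\in J\rangle$ is a fan at $n$ and the $p_\xi$
($\xi\in J$) have a common extension.
\end{quote}

\noindent A good poset is c.c.c. Let (F) be the statement that the trivial
poset is good.

(F) holds in the Cohen extension. Indeed, the closure in $(\omega^\omega)^k$ of
the set of points $\langle r_{\alpha^\xi_l}:l<k\rangle$ has a code in a model
generated by countably many of the Cohen reals. One of the points is generic
over that model, so the closure has non-empty interior. It therefore contains
a basic open set given by sequences $t_0,\dots,t_{k-1}$ of a common length
$n\ge q$. For each $v<\omega$, one of the points extends
$\langle t_l{}^\frown v:l<k\rangle$. This gives arbitrarily large fans at $n$.

A good poset forces (F). Given a condition $p$ and a name for an
$\omega_1$-sequence of disjoint $k$-tuples, choose recursively extensions
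$p_\xi$ of $p$ and pairwise disjoint tuples $\bar\alpha^\xi$ such that $p_\xi$
forces $\bar\alpha^\xi$ to occur in the sequence. Then apply goodness.

Given (F), a finite support iteration of posets forced to be good is good, by
induction on its length. At a step $P*\dot Q$, given conditions
$(p_\xi,\dot q_\xi)$, the c.c.c.\ provides a condition forcing uncountably many
$p_\xi$ into the generic filter, and we apply the goodness of $\dot Q$ to the
corresponding $\dot q_\xi$. At a limit, we thin out so that the supports form a
$\Delta$-system, and apply the inductive hypothesis to a proper initial segment
containing the root.

Let $\eta$ be either a ladder system or the family
$\eta_\alpha(n)=r_\alpha\rest n$, and let $c$ be a 2-colouring of it. Let $Q_c$
consist of the finite partial functions $p$ from the index set to $\omega$ for
which
\[
f_p=\{(\eta_i(n),c_i(n)):i\in\dom(p),\ n\ge p(i)\}
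\]
is a function, ordered by inclusion. The $\eta_i$ are injective with almost
disjoint ranges, so any index can be added to the domain of a condition. Hence
$Q_c$ uniformizes $c$. We show that (F) implies that $Q_c$ is good. Let
$p_\xi$, $\bar\alpha^\xi$ and $q$ be given. Note that the union of finitely many
pairwise compatible conditions is a condition.

Suppose $\eta$ is a ladder system. After thinning out and renumbering, the
domains form a $\Delta$-system, the $p_\xi$ agree on the root, and the rest of
$\dom(p_\xi)$ lies above $\xi$. The ladders outside the root contribute only a
finite function $e_\xi$ to $f_{p_\xi}\rest\xi$. By Fodor's Lemma there is an
uncountable set of indices on which $e_\xi$ is constant and on which
$\xi<\zeta$ implies $\dom(p_\xi)\subseteq\zeta$. These $p_\xi$ are pairwise
compatible, and we apply (F) to their tuples.

Suppose $\eta_\alpha(n)=r_\alpha\rest n$. Extend each $p_\xi$ so that its domain
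contains $\bar\alpha^\xi$. After thinning out and lengthening the tuples, we may
assume that the domains form a $\Delta$-system, that the $p_\xi$ agree on the
root, and that $\bar\alpha^\xi$ enumerates the rest of $\dom(p_\xi)$ and has a
fixed length $k$. We may also assume that the numbers $p_\xi(\alpha^\xi_l)$ do
not depend on $\xi$, and that for some $n_0$ the $k$ sequences
$r_{\alpha^\xi_l}\rest n_0$ are distinct and do not depend on $\xi$. By (F)
there is a fan at some $n\ge\max(n_0,q)$ with at least $(4^kq)^n$ members.
Since $2^{k(n+1)}\le4^{kn}$, at least $q^n$ of them have the same sequence
$\langle c_{\alpha^\xi_l}\rest(n+1):l<k\rangle$. For these $\xi$, the functions
$f_{p_\xi}$ coincide on sequences of length $\le n$. On longer sequences, their
parts coming from outside the root have disjoint domains. So these $p_\xi$ are
pairwise compatible.

Now iterate the posets $Q_c$ with finite support for $\omega_2$ steps, using the
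usual bookkeeping to treat every ladder system and every colouring. In the
extension (U) holds, and the maps $n\mapsto r_\alpha\rest n$ form a strong
$Q$-sequence. The last sentence of the theorem follows from Theorems \ref{main}
and \ref{exact}.
\end{proof}

\end{document}
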